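\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\newcommand{\ceil}[1]{\lceil #1\rceil}

\title{Refinement, Contraction, and Proximity in\\
Atomic Splittable Polymatroid Congestion Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compute exact equilibria of integer-splittable polymatroid congestion
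games in polynomial time for arbitrary player-specific convex nondecreasing
latencies, and more generally for all regular costs in the sense of Harks,
Klimm, and Peis.  Polynomial time was known for affine latencies with
positive slopes, by a recent theorem of Harks.  For the continuous game we
obtain $\varepsilon$-equilibria in time polynomial in $\log(1/\varepsilon)$
for convex latencies, and exact equilibria for convex piecewise affine
latencies.  The algorithm solves coarse versions of the game as stable
allocation problems and refines them adaptively, following an idea of Fan
and Kim.  For affine latencies with positive slopes we give a second
algorithm, which is strongly polynomial.  In this case we also show that the
largest load difference between equilibria with packet sizes $k$ and $h$ is
$\Theta(nm(k+h))$ in the worst case, for $n$ players and $m$ resources.
\end{abstract}

\section{Introduction}

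A player in an atomic splittable congestion game spreads a fixed demand over
resources and pays, on each of them, her own load times a latency that
depends on the total load.  Such games describe, for instance, competing
users of a communication network (Orda, Rom, and Shimkin~\cite{ORS}).  We
study the case in which every strategy space is the base polytope of a
player-specific polymatroid.  Parallel links, also called singleton games,
are the simplest example.  In the integer-splittable variant, all loads are
multiples of a packet size.

On general networks, equilibrium computation is PPAD-complete already for
player-specific affine latencies (Klimm and Warode~\cite{KW}).  For
polymatroids, Harks, Klimm, and Peis~\cite{HKP} found a pseudo-polynomial
algorithm for the integer-splittable game.  It applies to a class of
\emph{regular} costs that contains all convex nondecreasing latencies.  Harks
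and Timmermans~\cite{HT18} derived from it a pseudo-polynomial approximation
of continuous equilibria.  For convex latencies on parallel links, Bhaskar
and Lolakapuri~\cite{BL} achieved a logarithmic dependence on the accuracy,
at a cost exponential in the number of players or of links.  Polynomial time
has been reached for affine latencies with positive slopes, first for
singleton games by Harks and Timmermans~\cite{HT22} and recently for all
polymatroids by Harks~\cite{Harks26}.  Both algorithms halve the packet size
repeatedly, and their number of phases grows with the length of the input
numbers.

We remove the restriction to affine latencies, and in the affine case we
remove the dependence on the input numbers.  Three difficulties arise.

\emph{First, convex games have no proximity.}  Let two players of demand $Q$
share a resource with latency $2\max\{\lambda-Q,0\}$, and give each a private
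resource with latency $1$.  Every integral profile with load $Q$ on the
shared resource is an equilibrium, so equilibria of one game can be $Q$ apart.
We therefore keep the packets and coarsen the cost functions.  A coarse
equilibrium may be far from the true one.  We show that it nevertheless
leads to one more correct binary digit of some coordinate.

\emph{Second, this argument needs uniqueness.}  Every coarse game must have
only one equilibrium, which the example violates.  We let the players see the
aggregate loads with small distinct offsets.  This makes the fractional
equilibrium unique, and it can be rounded to an equilibrium of the original
game.

\emph{Third, linear convergence does not give a strongly polynomial bound.}
For affine latencies, the equilibrium loads are the fixed point of an
$\ell_1$-contraction.  Iterating it takes a number of steps that depends on
the data.  We insert Newton steps and show that their errors are governed by
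only $O(nm^2)$ numbers.

\subsection{Our Results and Techniques}

There are $n$ players and $m\ge2$ resources, the total demand is $D$, and
ranks are accessed through value oracles.

\paragraph{Refinement and convex latencies.}
Our main result covers the entire model of~\cite{HKP}.

\begin{theorem*}[see Theorem~\ref{thm:main}]
An equilibrium of an integer-splittable polymatroid congestion game with
regular player-specific costs can be computed in time polynomial in $n$, $m$,
and $\log D$.  The costs are accessed only by comparing marginal costs.
\end{theorem*}

No smoothness, strict monotonicity, or curvature bound is assumed.  A
dependence on $\log D$ is unavoidable here, since one player on two resources
already has $D+1$ possible optimal strategies; see also
Hochbaum~\cite{Hochbaum}.  The scheme of solving a coarse instance and
refining it around its solution comes from the algorithm of Fan and
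Kim~\cite{FK} for \textsc{Arrival}.  They restore periods of univariate
routing rules and obtain uniqueness from a discount factor.  We bisect the
two arguments of the marginal costs, obtain uniqueness from the offsets, and
solve the coarse games with the stable allocation algorithm of Iwata and
Yokoi~\cite{IY}.

\begin{theorem*}[see Corollaries~\ref{cor:approx} and~\ref{cor:piecewise}]
For integral ranks and convex nondecreasing latencies, an
$\varepsilon$-equilibrium of the continuous game can be computed in time
polynomial in the input length and $\log(1/\varepsilon)$.  If the latencies
are also piecewise affine, an exact equilibrium can be computed in polynomial
time.
\end{theorem*}

To our knowledge, these results are new even for singleton games.

\paragraph{Contraction and affine latencies.}
The algorithm of~\cite{Harks26} performs $O(n^6m^{23})$ submodular
minimizations in each scaling phase.

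\begin{theorem*}[see Theorem~\ref{thm:strong} and
Corollary~\ref{cor:strong-integral}]
For affine latencies with positive slopes and arbitrary real ranks, the
continuous equilibrium can be computed in strongly polynomial time, with
$O(n^3m^3\log(nm))$ submodular minimizations in total.  For integral ranks, an
integral equilibrium can be computed in strongly polynomial time if rounding
down is allowed.
\end{theorem*}

\paragraph{Proximity of packet equilibria.}
For affine latencies and packet sizes $k,h$, the bounds of~\cite{Harks26} are
$O(nm^2(k+h))$ for an aggregate load and $O(nm^3(k+h))$ for an individual
load.  We determine the correct order.

\begin{theorem*}[see Theorem~\ref{thm:proximity} and
Proposition~\ref{prop:lower}]
For affine latencies with positive slopes, the aggregate load vectors of the
two equilibria have $\ell_1$-distance $O(nm(k+h))$, and so have the two
strategies of each player.  A single coordinate can attain this order.
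\end{theorem*}

\subsection{Further Related Work}

Harks~\cite{Harks26} also proved that the continuous equilibrium is unique for
differentiable, strictly increasing, convex latencies.  Our comparison lemma
takes the place of his exchange lemma.  It is a form of the substitutes
property of Kelso and Crawford~\cite{KC}, whose contracts with varying
salaries are also the model for Section~\ref{sec:stable}.
Mertzios~\cite{Mertzios} and Brun, Prabhu, and Seregina~\cite{BPS} proved
convergence of best-response dynamics in routing games, for two players or
for linear latencies on parallel links.

For player-independent affine latencies there is a convex quadratic potential
(Cominetti, Correa, and Stier-Moses~\cite{CCS}).  In the singleton case it can
be minimized in strongly polynomial time by the algorithm of
V\'egh~\cite{Vegh}; see Cui, Li, and Miao~\cite{CLM} for more general
constraint matrices.  This route is not available for player-specific slopes.
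Our count of Newton steps is patterned on the analyses of policy iteration
with a fixed discount by Ye~\cite{Ye} and by Hansen, Miltersen, and
Zwick~\cite{HMZ}.

\subsection{Organization}

Section~\ref{sec:model} defines the games, and Section~\ref{sec:comparison}
proves the comparison lemma.  Section~\ref{sec:uniqueness} introduces the
offsets and proves uniqueness.  Section~\ref{sec:proximity} treats proximity.
The algorithms for convex and for affine latencies are in
Sections~\ref{sec:refinement} and~\ref{sec:affine}.
Section~\ref{sec:open} lists what remains open.

\section{Atomic Splittable Polymatroid Congestion Games}
\label{sec:model}

\subsection{Polymatroid bases}

Let $|E|=m$, and let $\rho:2^E\to\R_{\ge0}$ be normalized, nondecreasing, and
submodular.  We write $z(S)=\sum_{e\in S}z_e$ and
\[
 P(\rho)=\{z\ge0: z(S)\le\rho(S)\text{ for all }S\subseteq E\},\qquad
 B(\rho)=\{z\in P(\rho):z(E)=\rho(E)\}.
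\]
A set $S$ is \emph{tight} at $z\in B(\rho)$ if $z(S)=\rho(S)$.  Write
$e\preceq_z f$ if every tight set containing $f$ contains $e$, and $e\to_z f$
if moreover $e\ne f$.  We use the following standard facts;
see Fujishige~\cite{Fujishige} and Groenevelt~\cite{Groenevelt}.

The relation $\preceq_z$ is a preorder, and its down-closed sets are exactly
the tight sets.  We have $e\to_z f$ if and only if
$z+\varepsilon(\1_f-\1_e)\in B(\rho)$ for some $\varepsilon>0$; in particular,
this forces $z_e>0$.  If $\rho$ and $z$ are integral, one can take
$\varepsilon=1$.  A base $z$ minimizes a separable convex function
$\sum_e\varphi_e(z_e)$ over $B(\rho)$ if and only if, whenever $e\to_z f$, the
left derivative of $\varphi_e$ at $z_e$ is at most the right derivative of
$\varphi_f$ at $z_f$.  For integral $\rho$, the same criterion with unit
differences describes the minimizers over $B(\rho)\cap\Z^E$.

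\subsection{Strategies, costs, and equilibrium}

Player $i\in N=\{1,\dots,n\}$ chooses $x_i\in B(\rho_i)$.  The load on $e$ is
$x_e=\sum_ix_{i,e}$, the load vector is $\bar x=(x_e)_{e\in E}$, and
$D=\sum_i\rho_i(E)$.  We assume $D>0$.  Given convex nondecreasing latencies
$c_{i,e}:\R_{\ge0}\to\R$, player $i$ pays $\sum_ex_{i,e}c_{i,e}(x_e)$.  In an
\emph{equilibrium} no player can lower her cost, and in an
\emph{$\varepsilon$-equilibrium} none can lower it by more than $\varepsilon$.
A packet size $k>0$ is \emph{compatible} if all rank values are multiples of
$k$.  A \emph{$k$-integral equilibrium} is an equilibrium of the game with
strategy sets $B(\rho_i)\cap(k\Z)^E$.  We refer to equilibria of the
continuous game as $0$-integral.

In the more general model of~\cite{HKP}, the ranks are integral, the
strategies are the integral bases, and player $i$ pays
$\sum_eF_{i,e}(x_{i,e};x_e-x_{i,e})$.  The cost of her $\alpha$th packet on a
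resource with total load $\lambda$ is
\[
 g_{i,e}(\alpha,\lambda)
 =F_{i,e}(\alpha;\lambda-\alpha)-F_{i,e}(\alpha-1;\lambda-\alpha)
 \qquad(1\le\alpha\le\lambda).
\]
The costs are \emph{regular} if every $g_{i,e}$ is nondecreasing in both
arguments.  This restates the two regularity inequalities of~\cite{HKP}.  A
convex nondecreasing latency $c$ gives
$g(\alpha,\lambda)=c(\lambda)+(\alpha-1)(c(\lambda)-c(\lambda-1))$, which is
regular.  For $\alpha>\lambda$ we put
$g_{i,e}(\alpha,\lambda)=g_{i,e}(\lambda,\lambda)$, which preserves
monotonicity.  Regular costs are convex in the player's own load.  Hence an
integral profile $x$ is an equilibrium if and only if
\begin{equation}\label{eq:nash}
 g_{i,e}(x_{i,e},x_e)\le g_{i,f}(x_{i,f}+1,x_f+1)
 \qquad\text{for all }i\text{ and all }e\to_{x_i}f.
\end{equation}

\section{Polymatroid Comparison Properties}
\label{sec:comparison}

A vector $u\in\R^E$ \emph{supports} $z\in B(\rho)$ if $u_e\le u_f$ whenever
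$e\to_z f$.  In that case every set $\{e:u_e<t\}$ is down-closed and hence
tight at $z$.

\begin{lemma}[Supporting vectors]\label{lem:support}
Let $z\in B(\rho)$, $u^+\in\R^E$, and $u^-\in(\R\cup\{-\infty\})^E$.  Suppose
that $u^-\le u^+$ and that $u^-_e\le u^+_f$ whenever $e\to_z f$.  Then some
$u\in\R^E$ with $u^-\le u\le u^+$ supports $z$.
\end{lemma}

\begin{proof}
Put $u_e=\min\{u^+_f:e\preceq_z f\}$.  Then $u^-_e\le u_e\le u^+_e$, and $u$
supports $z$ because $\preceq_z$ is transitive.
\end{proof}

\begin{lemma}[Comparison]\label{lem:comparison}
Let $u$ support $z\in B(\rho)$ and let $v$ support $z'\in B(\rho)$.  Then
$z(S)\le z'(S)$ for $S=\{e:u_e>v_e\}$.  More generally, $z(W)\le z'(W)$ for
every $W\subseteq E$ such that
\[
 e\in W,\ z_e>z'_e\ \Longrightarrow\ u_e>v_e,
 \qquad
 e\notin W,\ z_e<z'_e\ \Longrightarrow\ u_e\le v_e.
\]
\end{lemma}

\begin{proof}
For $t\in\R$ put
\begin{gather*}
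 X_t=\{e:u_e<t\},\qquad Y_t=\{e:v_e<t\},\qquad Z_t=X_t\cap Y_t,\\
 S_t=\{e\in S:u_e=t\},\qquad R_t=\{e\notin S:v_e=t\}.
\end{gather*}
The set $X_t$ is tight at $z$, contains $Z_t$, and is disjoint from $S_t$.
The set $Y_t$ is tight at $z'$, contains $Z_t\cup S_t$, and is disjoint from
$R_t$.  Submodularity gives
\begin{align*}
 z(S_t)&\le\rho(X_t\cup S_t)-\rho(X_t)\le\rho(Z_t\cup S_t)-\rho(Z_t),\\
 z'(R_t)&\le\rho(Y_t\cup R_t)-\rho(Y_t)
        \le\rho(Z_t\cup S_t\cup R_t)-\rho(Z_t\cup S_t).
\end{align*}
Here $Z_t$ and $S_t\cup R_t$ are the sets on which $\max\{u_e,v_e\}$ is less
than $t$ and equal to $t$, respectively.  Summed over the values of this
maximum, the right sides telescope.  Thus
$z(S)+z'(E\setminus S)\le\rho(E)=z'(E)$, which is the first claim.

For the second, the difference $d=z-z'$ is nonpositive on $W\setminus S$ and
nonnegative on $S\setminus W$.  Therefore $d(W)\le d(S)\le0$.
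\end{proof}

\section{Uniqueness of the Staggered Equilibrium}
\label{sec:uniqueness}

In this section the ranks are integral.  Let $H$ be the least power of two
exceeding $D$, and put $[H]=\{1,\dots,H\}$.  A \emph{table} is a family of
functions $g_{i,e}:[H]^2\to\R$, nondecreasing in both arguments, such that
$g_{i,e}$ and $g_{i,f}$ have no common value for $e\ne f$.  Player $i$ receives
the \emph{offset}
\[
 \delta_i=\frac{i}{m(n+1)}.
\]
The offsets are distinct and lie in $(0,1/m)$.  For $z\in B(\rho_i)$ and
$L\in[0,D]^E$ define
\[
 g^-_{i,e}(z,L)=g_{i,e}\bigl(\ceil{z_e},\ceil{L_e+\delta_i}\bigr),\qquad
 g^+_{i,e}(z,L)=g_{i,e}\bigl(\floor{z_e}+1,\floor{L_e+\delta_i}+1\bigr),
\]
with $g^-_{i,e}(z,L)=-\infty$ if $z_e=0$.  Note that $g^-_{i,e}\le g^+_{i,e}$.

\begin{definition}
A base $z\in B(\rho_i)$ is a \emph{response} of $i$ to $L$ if
$g^-_{i,e}(z,L)\le g^+_{i,f}(z,L)$ whenever $e\to_z f$.  A possibly fractional
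profile $x$ is a \emph{staggered equilibrium} of $g$ if every $x_i$ is a
response of $i$ to $\bar x$.
\end{definition}

These inequalities are automatically strict, because different resources have
different values.  We say that $i$ \emph{holds} $e$ at $L$ if
$L_e+\delta_i\in\Z$.  A resource has at most one holder.

\begin{lemma}[Comparing responses]\label{lem:responses}
Let $z$ and $z'$ be responses of $i$ to $L$ and $L'$.  Call $e$ \emph{neutral}
if $L_e=L'_e$ and $i$ does not hold $e$ at $L$.  Suppose that $W\subseteq E$
satisfies
\begin{align*}
 e\in W,\ z_e>z'_e&\ \Longrightarrow\ L_e>L'_e\text{ or $e$ is neutral},\\
 e\notin W,\ z_e<z'_e&\ \Longrightarrow\ L_e<L'_e\text{ or $e$ is neutral}.
\end{align*}
Then $z(W)\le z'(W)$.
\end{lemma}

\begin{proof}
The response inequalities are strict.  For small $\eta>0$ they remain valid
when $\eta z_e$ is added to $g^\pm_{i,e}(z,L)$ and $\eta z'_e$ is added to
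$g^\pm_{i,e}(z',L')$.  Lemma~\ref{lem:support} gives supporting vectors $u$
for $z$ and $v$ for $z'$ between these shifted bounds.

Suppose that $z_e>z'_e$, and that $L_e>L'_e$ or $e$ is neutral.  Then
$\ceil{z_e}\ge\floor{z'_e}+1$ and
$\ceil{L_e+\delta_i}\ge\floor{L'_e+\delta_i}+1$.  Hence
\[
 u_e\ge g^-_{i,e}(z,L)+\eta z_e>g^+_{i,e}(z',L')+\eta z'_e\ge v_e.
\]
In the symmetric case $u_e<v_e$.  Now apply Lemma~\ref{lem:comparison}.
\end{proof}

\begin{theorem}[Uniqueness]\label{thm:unique}
A table has at most one staggered equilibrium.
\end{theorem}

\begin{proof}
Let $x$ and $y$ be staggered equilibria.

\emph{The loads agree.}
Let $W$ consist of the resources with $x_e>y_e$, together with those that
have $x_e=y_e$ and are held by a player $j$ with $x_{j,e}<y_{j,e}$.  For every
$i$, Lemma~\ref{lem:responses} applies to $x_i$, $y_i$, and $W$, and gives
$x_i(W)\le y_i(W)$.  Summing over $i$ shows that no resource has $x_e>y_e$.
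Both profiles have total load $D$, so $\bar x=\bar y=:L$.  It also follows
that
\begin{equation}\label{eq:balanced}
 x_i(W)=y_i(W)\qquad(i\in N),
\end{equation}
and that every resource in $W$ is held.  We next prove $W=\varnothing$.

\emph{Blocks and outlets.}
Let $K$ be an equivalence class of the preorder $\preceq_{x_i}$.  It is a
difference of two nested tight sets, so $x_i(K)\in\Z$.  We call
$\{e\in K:x_{i,e}\notin\Z\}$ a \emph{block} of player $i$.  Her total load on
a block is an integer.  If $e$ lies in a block of $i$ and is not held by $i$,
then $g^-_{i,e}(x_i,L)=g^+_{i,e}(x_i,L)$.  Two such resources $e,f$ in one
block satisfy $e\to_{x_i}f$ and $f\to_{x_i}e$, so they would have the same
value.  This is impossible in a table.  Thus a block of $i$ has at most one
resource not held by $i$, which we call its \emph{outlet}.

Call $Q\subseteq E$ \emph{closed} if every resource in $Q$ is held, and if $Q$
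contains the outlet of a block of $j$ whenever it contains a resource of that
block held by $j$.  We claim that no nonempty set is closed.  Otherwise take a
maximal closed $Q\ne\varnothing$, and let $K$ be a block of a player $j$ that
meets $Q$.  If $K$ has an outlet, then the outlet lies in $Q$.  All other
resources of $K$ are held by $j$.  Hence $Q\cup K$ is closed, and
$K\subseteq Q$ by maximality.  It follows that every $x_j(Q)$ is an integer,
and so is $L(Q)$.  But adding to $L(Q)$ the offsets of the holders of the
resources in $Q$ also gives an integer, and these offsets sum to a number in
$(0,1)$.  This contradiction proves the claim.

\emph{The set $W$ is empty.}
Suppose not.  Since $W$ is not closed, there are a player $i$ and a block of
$i$ with an outlet $f\notin W$ and a resource $e\in W$ held by $i$.  Put
$z=x_i+\varepsilon(\1_e-\1_f)$ for small $\varepsilon>0$.  Then $z$ is a base
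with the same tight sets, floors, and ceilings as $x_i$, so it is a response
of $i$ to $L$.

Let $e'$ be held by $i$; in particular, $e'\ne f$.  If $e'\in W$, then
$z_{e'}<y_{i,e'}$ for small $\varepsilon$.  If $e'\notin W$, then
$z_{e'}=x_{i,e'}\ge y_{i,e'}$.  All other resources are neutral.
Lemma~\ref{lem:responses} therefore gives
$x_i(W)+\varepsilon=z(W)\le y_i(W)$, contrary to \eqref{eq:balanced}.

\emph{The strategies agree.}
By $W=\varnothing$ and symmetry, $x_{i,e}=y_{i,e}$ whenever $i$ holds $e$.
Hence Lemma~\ref{lem:responses} applies to the set
$W_i=\{e:x_{i,e}>y_{i,e}\}$ and gives $x_i(W_i)\le y_i(W_i)$.  So $W_i$ is
empty, and $x_i=y_i$.
\end{proof}

\section{Proximity Analysis}
\label{sec:proximity}

Proximity is not used in the proof of the main theorem.  We need it to bound
the distance to the continuous equilibrium, and for integral equilibria in
Section~\ref{sec:affine}.  We say that the latencies have \emph{curvature at
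most $\kappa\ge0$} if each of them is strictly increasing, convex,
continuously differentiable on $\R_{\ge0}$, twice differentiable on
$\R_{>0}$, and satisfies
\[
 \lambda c''(\lambda)\le\kappa c'(\lambda)\qquad(0<\lambda\le2D).
\]
For affine latencies with positive slopes one can take $\kappa=0$.  For
nonconstant polynomials of degree $p$ with nonnegative coefficients one can
take $\kappa=p-1$.

\begin{theorem}[Proximity]\label{thm:proximity}
Let the latencies have curvature at most $\kappa$, and let each of $k,h$ be
zero or a compatible packet size.  Let $x$ be a $k$-integral and $y$ an
$h$-integral equilibrium.  With $\omega=(2+\kappa)(k+h)$,
\[
 \|\bar x-\bar y\|_1\le2nm\,\omega,\qquad
 \|x_i-y_i\|_1\le6(1+\kappa)nm\,\omega\quad(i\in N).
\]
\end{theorem}

\begin{proof}
Fix $i$ and put $\mu_e(\alpha,\lambda)=c_{i,e}(\lambda)+\alpha
c'_{i,e}(\lambda)$ for $0\le\alpha\le\lambda\le2D$.  This function is
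nondecreasing in both arguments, and strictly increasing in $\alpha$ when
$\lambda>0$.  We claim that, on this domain,
\begin{equation}\label{eq:cone}
 \alpha-\alpha'>(1+\kappa)(\lambda'-\lambda)_+
 \quad\Longrightarrow\quad
 \mu_e(\alpha,\lambda)>\mu_e(\alpha',\lambda').
\end{equation}
For $\lambda'\le\lambda$ this follows from monotonicity.  Otherwise consider
$s\mapsto\mu_e(\alpha-(1+\kappa)s,\lambda+s)$ on $[0,\lambda'-\lambda]$.  Its
derivative is at most
$(\lambda+s)c''_{i,e}(\lambda+s)-\kappa c'_{i,e}(\lambda+s)\le0$.  At the right
endpoint the first argument still exceeds $\alpha'$, and \eqref{eq:cone}
follows.

If $k>0$, then $k\le D$.  The cost per unit of adding a packet on $e$ is the
mean of $\mu_e(x_{i,e}+\xi,x_e+\xi)$ over $\xi\in[0,k]$.  If $x_{i,e}>0$, the
saving per unit from removing a packet is the mean over $[-k,0]$.  Apply
Lemma~\ref{lem:support} to these values, using $\mu_e(0,x_e)$ as the lower
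value when $x_{i,e}=0$.  By continuity, $x_i$ is supported by a vector $u$ with
\[
 u_e=\mu_e(x_{i,e}+\xi_e,x_e+\xi_e),\qquad|\xi_e|\le k,\quad
 x_{i,e}+\xi_e\ge0.
\]
This also holds for $k=0$.  Choose $v$ for $y_i$ in the same way.  Put
$d_i=x_i-y_i$, $d=\bar x-\bar y$, and $S=\{e:u_e>v_e\}$.  By \eqref{eq:cone},
\begin{equation}\label{eq:onesided}
 d_{i,e}\le\omega+(1+\kappa)(-d_e)_+\quad(e\notin S),\qquad
 -d_{i,e}\le\omega+(1+\kappa)(d_e)_+\quad(e\in S).
\end{equation}
Lemma~\ref{lem:comparison} gives $d_i(S)\le0\le d_i(E\setminus S)$.  For
$W=\{e:d_e>0\}$ we obtain
\[
 d_i(W)=d_i(S)+d_i(W\setminus S)-d_i(S\setminus W)\le m\omega.
\]
Summing over the players gives $\|d\|_1=2d(W)\le2nm\omega$.  Finally, the
signs of $d_i(S)$ and $d_i(E\setminus S)$, together with
\eqref{eq:onesided}, give
\[
 \|d_i\|_1\le2\sum_{e\in S}(-d_{i,e})_++2\sum_{e\notin S}(d_{i,e})_+
 \le2m\omega+2(1+\kappa)\|d\|_1\le6(1+\kappa)nm\omega.\qedhere
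\]
\end{proof}

\begin{proposition}[Matching lower bound]\label{prop:lower}
Let $n\ge5$ and $m\ge3$.  There is a singleton game with player-independent
affine latencies of positive slope that has two $1$-integral equilibria
differing by $\floor{(n-1)/4}(m-2)$ in an aggregate load and in an individual
load.
\end{proposition}

\begin{proof}
Put $r=2\floor{(n-1)/4}$ and $p=m-2$.  Let $E=E_0\cup\{a,b\}$ with $|E_0|=p$.
There are $r$ players of demand $p$ who may use $E_0\cup\{a\}$, and $r$
players of demand $p$ who may use $E_0\cup\{b\}$.  A special player of demand
$rp/2$ may use $a$ and $b$.  Any other players have demand zero.  The latency
is $\lambda$ on $E_0$ and $r+\frac12+\lambda/(4D+2)$ on $a$ and $b$.  Thus
$g(\alpha,\lambda)=\alpha+\lambda-1$ on $E_0$, and all packet costs on $a$ and
$b$ lie in $[r,r+1]$.

Let each player of the first group put one packet on every resource of $E_0$.
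Let the second group use only $b$, and the special player only $a$.  On $E_0$,
removing a packet saves $r$ and adding one costs at least $r+1$.  Hence
\eqref{eq:nash} holds for both groups.  For the special player, own load plus
total load equals $rp$ on both $a$ and $b$, so \eqref{eq:nash} holds for her
too.  Interchanging the groups, and $a$ with $b$, gives a second equilibrium.
Both the total load on $a$ and the special player's load on $a$ change by
$rp/2$.
\end{proof}

By the triangle inequality, any $h$-integral equilibrium of this game with
$0\le h\le1$ differs from one of the two equilibria by at least half this
amount, in either coordinate.  After rescaling, the order $nm(k+h)$ is
therefore optimal for the continuous comparison $h=0$ as well as for $h=k$.

\section{Stable Allocations and Table Refinement}
\label{sec:refinement}

The ranks are again integral.  Fix a table $g$.  A \emph{grid} $\Pi$ consists
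of a partition $\Pi_j$ of $[H]$ into intervals for each \emph{coordinate}
$j\in(N\times E)\cup E$.  Let $r_j(a)$ be the right endpoint of the interval
of $\Pi_j$ that contains $a$.  Then
\[
 g^\Pi_{i,e}(\alpha,\lambda)=g_{i,e}\bigl(r_{i,e}(\alpha),r_e(\lambda)\bigr)
\]
is again a table.  It equals $g$ when all intervals are singletons.

\subsection{Coarse tables as stable allocation problems}
\label{sec:stable}

Let $P$ be a polymatroid on a set $C$ with a strict preference order.  An
element $c$ is \emph{dominated} at $z\in P$ if, for all $\varepsilon>0$ and all
$c'$ less preferred than $c$, neither $z+\varepsilon\1_c$ nor
$z+\varepsilon(\1_c-\1_{c'})$ lies in $P$.  Given two such ordered
polymatroids on $C$, a vector in their intersection is \emph{stable} if every
element is dominated in at least one of them.

\begin{theorem}[Iwata and Yokoi~\cite{IY}]\label{thm:iy}
Any two ordered polymatroids on $C$ have a stable vector.  It can be found in
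strongly polynomial time, given oracles for saturation and exchange
capacities.
\end{theorem}

Both capacities are computed by submodular minimization, which is strongly
polynomial~\cite{IFF}.  Hence rank oracles suffice.

\begin{lemma}[Solving a coarse table]\label{lem:coarse}
For every grid $\Pi$, the table $g^\Pi$ has a staggered equilibrium.  It can
be computed in time polynomial in $n$, $m$, $\log H$, and the number of
intervals of $\Pi$.
\end{lemma}

\begin{proof}
\emph{Contracts.}
A \emph{contract} is a tuple $c=(i,e,A,q)$, where $A\in\Pi_{i,e}$ and $q$ is
the right endpoint of an interval of $\Pi_e$.  Its \emph{price} is
$g_{i,e}(\max A,q)$ and its \emph{limit} is $q-\delta_i$.  Let
$\ell_1<\dots<\ell_s$ be the distinct limits on resource $e$.  For
$1\le t<s$, add a \emph{dummy} on $e$ with index $t$ and capacity
$\ell_{t+1}-\ell_t$.  The set $C$ consists of all contracts and dummies.  For
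$z\in\R^C_{\ge0}$, let $x_{i,e}$ be the sum of $z$ over the contracts of $i$
on $e$.

\emph{The players' side.}
We require $x_i\in P(\rho_i)$ for every $i$.  The contracts with given
$i,e,A$ may carry at most $|A|$ in total, and each dummy at most its capacity.
These constraints define a polymatroid, since they arise from the $\rho_i$ by
taking parallel copies, imposing upper bounds, and forming direct sums.  On a
set $C'$ of contracts of $i$, its rank is the minimum over $S\subseteq E$ of
$\rho_i(S)+\sum|A|$.  The sum runs over the pairs $(e,A)$ with $e\notin S$
that occur in $C'$.  This is one submodular minimization.  Among the contracts
of one player, lower prices are preferred.  The order is otherwise arbitrary.

\emph{The resources' side.}
The contracts and dummies on $e$ may carry at most $\ell_s$ in total.  Higher
limits are preferred.  Dummy $t$ ranks above the contracts with limit $\ell_t$
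and below those with limit $\ell_{t+1}$.  The order is otherwise arbitrary.
An element on $e$ is dominated on this side exactly if $e$ is full and all
less preferred elements on $e$ carry zero.

Let $z$ be stable and let $c$ be a contract on $e$ with limit $\ell_t$.  Then
\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item if $z_c>0$, then $x_e\le\ell_t$;
\item if $c$ is dominated on the resources' side, then $x_e\ge\ell_t$.
\end{enumerate}
In case (i), the dummies $t,\dots,s-1$ are not dominated on the resources'
side.  They are therefore dominated on the players' side, so they are full and
carry $\ell_s-\ell_t$.  In case (ii), the resource is full and the dummies
$1,\dots,t-1$ are empty, so the dummies carry at most $\ell_s-\ell_t$.

\emph{The equilibrium inequalities.}
Fix $i$ and $f$, and put $a=\floor{x_{i,f}}+1$.  The intervals of $\Pi_{i,f}$
up to the one containing $a$ have total size greater than $x_{i,f}$.  So one
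of them, say $A$, carries less than $|A|$.  Put
$q=r_f(\floor{x_f+\delta_i}+1)$ and $c=(i,f,A,q)$.  The price of $c$ is at
most $g^\Pi_{i,f}(a,\floor{x_f+\delta_i}+1)$, and its limit exceeds $x_f$.  By
(ii), $c$ is dominated on the players' side.  As $A$ is not full,
$x_i+\varepsilon\1_f\notin P(\rho_i)$ for all $\varepsilon>0$.  This holds for
every $f$, so $x_i\in B(\rho_i)$.

Now let $e\to_{x_i}f$.  The intervals of $\Pi_{i,e}$ before the one containing
$\ceil{x_{i,e}}$ have total size less than $x_{i,e}$.  Hence some contract
$c'=(i,e,A',q')$ has $z_{c'}>0$ and $\max A'\ge r_{i,e}(\ceil{x_{i,e}})$.  By
(i), $q'\ge x_e+\delta_i$, so $q'\ge r_e(\ceil{x_e+\delta_i})$.  The price of
$c'$ is thus at least $g^\Pi_{i,e}(\ceil{x_{i,e}},\ceil{x_e+\delta_i})$.  For
small $\varepsilon$, the vector $z+\varepsilon(\1_c-\1_{c'})$ is feasible on
the players' side.  Since $c$ is dominated there, the price of $c'$ is at most
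the price of $c$.  This is the required inequality.

The set $C$ has polynomial size, and all ranks are multiples of $1/(m(n+1))$
bounded by a polynomial in $n,m,H$.  The time bound follows from
Theorem~\ref{thm:iy}.
\end{proof}

\subsection{The refinement algorithm}

Whether a profile $x$ is a staggered equilibrium depends on few table entries.
We say that $x$ \emph{reads} the positive indices among $\ceil{x_{i,e}}$ and
$\floor{x_{i,e}}+1$ in coordinate $(i,e)$.  In coordinate $e$ it reads the
indices $\ceil{x_e+\delta_i}$ and $\floor{x_e+\delta_i}+1$ for $i\in N$, all of
which lie in $\{\floor{x_e}+1,\floor{x_e}+2\}$.  So $x$ reads at most two
indices per coordinate.  It \emph{visits} an interval of $\Pi_j$ if it reads
an index of that interval in coordinate $j$.

\begin{center}
\fbox{\begin{minipage}{0.93\linewidth}
\textbf{Algorithm 1} \textsc{Refine}$(\rho,g)$.
\begin{enumerate}[itemsep=2pt,topsep=4pt]
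\item Let every $\Pi_j$ consist of the single interval $[H]$.
\item Compute the staggered equilibrium $y$ of $g^\Pi$ by
      Lemma~\ref{lem:coarse}.
\item If all intervals visited by $y$ are singletons, return $y$.
\item Halve every nonsingleton interval visited by $y$, and go to Step~2.
\end{enumerate}
\end{minipage}}
\end{center}

\begin{lemma}[Number of refinements]\label{lem:refine}
\textsc{Refine} returns the staggered equilibrium of $g$ after at most
$2(n+1)m\log_2H$ executions of Step~4.  It runs in time polynomial in $n$,
$m$, and $\log H$.
\end{lemma}

\begin{proof}
When the algorithm stops, $g^\Pi$ and $g$ agree on the entries read by $y$, so
the output is correct.

Let $x$ be the staggered equilibrium of $g$.  It exists by
Lemma~\ref{lem:coarse}, applied to the grid of singletons.  We claim that,
whenever Step~4 is reached, some nonsingleton interval is visited by both $x$
and $y$.  Suppose not.  Split every interval visited by $x$ into singletons,
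and call the resulting grid $\Pi'$.  The table $g^{\Pi'}$ agrees with $g$ on
the entries read by $x$.  No interval visited by $y$ has changed, so it agrees
with $g^\Pi$ on the entries read by $y$.  Thus $x$ and $y$ are both staggered
equilibria of $g^{\Pi'}$, and $x=y$ by Theorem~\ref{thm:unique}.  But $y$
visits a nonsingleton interval of $\Pi$, which $x$ then visits too.  This
contradiction proves the claim.

Consequently, every execution of Step~4 halves an interval that contains one
of the at most $2(n+1)m$ indices read by $x$.  For each such index this can
happen $\log_2H$ times.  Step~4 adds at most two intervals to each partition,
so all grids have polynomial size.
\end{proof}

\subsection{Exact integral equilibria}

\begin{theorem}[Regular costs]\label{thm:main}
Let the ranks be integral and the costs regular.  Suppose we have value
oracles for the ranks and an oracle that compares two packet costs
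$g_{i,e}(\alpha,\lambda)$ and $g_{i,f}(\alpha',\lambda')$ of one player.  Then
an integral equilibrium can be computed with time and number of oracle calls
polynomial in $n$, $m$, and $\log(D+1)$.
\end{theorem}

\begin{proof}
Number the resources and break ties between packet costs by these numbers.
This is the same as adding to $g_{i,e}$ a sufficiently small multiple of the
number of $e$.  The result is a table, and \eqref{eq:nash} for this table
implies \eqref{eq:nash} for the original costs.  Let $x$ be the output of
\textsc{Refine}, which uses the table only to sort contracts by price.

Let $\mathcal Q$ be the polytope of profiles $z$ such that every set tight at
$x_i$ is tight at $z_i$, and
\[
 \floor{x_{i,e}}\le z_{i,e}\le\ceil{x_{i,e}},\qquad
 \floor{x_e}\le z_e\le\ceil{x_e}\qquad(i\in N,\ e\in E).
\]
Faces of integral base polytopes, their intersections with integral boxes, and
their products are integral base polytopes.  The bounds on the loads $z_e$
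define an integral generalized polymatroid.  The intersection $\mathcal Q$ is
therefore an integral polytope~\cite{Frank,Fujishige}, and it contains $x$.

Put $U=\{e:0<\ceil{x_e}-x_e<1/m\}$.  Compute a vertex $z$ of $\mathcal Q$ that
maximizes $\sum_{e\in U}z_e$.  This takes polynomial time by the ellipsoid
method~\cite{GLS}; separation is submodular minimization, and it suffices to
impose tightness on the sets $\{e:e\preceq_{x_i}f\}$.  The value at $x$
exceeds $\sum_{e\in U}\ceil{x_e}-1$, so $z_e=\ceil{x_e}$ for all $e\in U$.
For $e\notin U$ we have $\floor{x_e+\delta_i}=\floor{x_e}$.  In both cases
\[
 \floor{x_e+\delta_i}\le z_e\le\ceil{x_e+\delta_i}\qquad(i\in N).
\]
If $e\to_{z_i}f$, then $e\to_{x_i}f$, because $z_i$ has all tight sets of
$x_i$.  Monotonicity of the table now gives
\[
 g_{i,e}(z_{i,e},z_e)\le g^-_{i,e}(x_i,\bar x)\le g^+_{i,f}(x_i,\bar x)
 \le g_{i,f}(z_{i,f}+1,z_f+1).
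\]
Hence $z$ satisfies \eqref{eq:nash}.
\end{proof}

For convex nondecreasing latencies and a compatible packet size $k$, we apply
the theorem to the ranks $\rho_i/k$ and the latencies
$\lambda\mapsto c_{i,e}(k\lambda)$.  This gives a $k$-integral equilibrium in
time polynomial in $n$, $m$, and $\log(D/k+1)$.

\subsection{Continuous equilibria}

The passage from small packets to $\varepsilon$-equilibria in part (i) below
follows~\cite{HT18}.

\begin{corollary}[Convex latencies]\label{cor:approx}
Let the ranks be integral.  Let the latencies be convex and nondecreasing,
with values at dyadic points that are rational and computable in polynomial
time.  Let $0<\varepsilon<1$.
\begin{enumerate}[label=\textnormal{(\roman*)},itemsep=2pt]
\item Let $\Lambda\ge1$ bound all $|c_{i,e}(0)|$ and $|c_{i,e}(D+1)|$.  An
      $\varepsilon$-equilibrium can be computed in time polynomial in the
      input length and $\log(\Lambda D/\varepsilon)$.
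\item If the curvature is at most a given $\kappa$, a profile within
      $\ell_1$-distance $\varepsilon$ of the unique equilibrium can be
      computed in time polynomial in the input length and
      $\log((1+\kappa)D/\varepsilon)$.
\end{enumerate}
\end{corollary}

\begin{proof}
Compute a $k$-integral equilibrium for $k=2^{-j}$.  By convexity, all slopes
of the latencies on $[0,D]$ are at most $2\Lambda$.  A player's cost is thus
$(2D+1)\Lambda$-Lipschitz in her own strategy with respect to the
$\ell_1$-norm.  The intersection of $B(\rho_i/k)$ with an integral box is an
integral polytope, so every base is within $\ell_1$-distance $mk$ of a
$k$-integral base.  No deviation therefore gains more than $mk(2D+1)\Lambda$,
and (i) follows.  For (ii), Theorem~\ref{thm:proximity} with $h=0$ bounds the
distance by $6(1+\kappa)(2+\kappa)n^2mk$.
\end{proof}

\begin{corollary}[Piecewise affine latencies]\label{cor:piecewise}
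Let the ranks be integral, and let the latencies be convex, nondecreasing, and
piecewise affine, with explicitly listed rational pieces.  Then an exact
equilibrium of the continuous game can be computed in polynomial time.
\end{corollary}

\begin{proof}
Let $Q$ be a common denominator of all breakpoints, among which we count $0$.
Let $x$ be a $k$-integral equilibrium for $k=2^{-j}/Q$, with $j$ chosen below.
If $x_e$ is a breakpoint of some $c_{i,e}$, put $I_e=\{x_e\}$.  Otherwise let
$I_e$ be the largest closed interval around $x_e$ without such a breakpoint in
its interior.  Let $a^-_{i,e}$ and $a^+_{i,e}$ be the left and right slopes of
$c_{i,e}$ at $x_e$; the left slope is needed only when $x_e>0$.  The functions
\[
 \ell^\pm_{i,e}(z)=c_{i,e}(z_e)+a^\pm_{i,e}z_{i,e}
\]
are affine for $z_e\in I_e$.  Consider the linear program that minimizes
$\tau\ge0$ over all profiles $z$ such that $z_e\in I_e$ for all $e$, every set
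tight at $x_i$ is tight at $z_i$, and
\[
 \ell^-_{i,e}(z)\le\ell^+_{i,f}(z)+\tau\qquad\text{whenever }e\to_{x_i}f.
\]
At $x$, removing a packet from $e$ saves $\ell^-_{i,e}(x)-ka^-_{i,e}$ per
unit, and adding one on $f$ costs $\ell^+_{i,f}(x)+ka^+_{i,f}$ per unit.  So
$x$ is feasible with $\tau=2ka_{\max}$, where $a_{\max}$ is the largest slope.

The program has $nm+1$ variables.  The encoding length of each constraint is
polynomial in the input length and independent of $j$.  Its optimum is
therefore zero or at least $2^{-p}$, for a polynomial $p$ in the input
length~\cite{GLS}.  Choose $j$ with $2ka_{\max}<2^{-p}$.  Then the optimum is
zero, and the ellipsoid method finds an optimal $z$.

If $e\to_{z_i}f$, then $e\to_{x_i}f$.  By convexity, the left derivative of
player $i$'s cost on $e$ at $z$ is at most $\ell^-_{i,e}(z)$, and the right
derivative on $f$ is at least $\ell^+_{i,f}(z)$.  Hence $z$ is an equilibrium.
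\end{proof}

\section{Contraction and Newton Steps for Affine Latencies}
\label{sec:affine}

Now let $c_{i,e}(\lambda)=a_{i,e}\lambda+b_{i,e}$ with $a_{i,e}>0$, and let the
ranks be real.  The marginal cost of $i$ on $e$ is
$a_{i,e}(x_e+x_{i,e})+b_{i,e}$.

\subsection{A contraction on the loads}

For $L\in\R^E$ define
\[
 Y_i(L)=\operatorname*{arg\,min}_{y\in L+B(\rho_i)}
        \sum_{e\in E}\Bigl(\tfrac12a_{i,e}y_e^2+b_{i,e}y_e\Bigr),
 \qquad
 \Phi(L)=\frac1{n+1}\sum_{i\in N}Y_i(L).
\]
Thus $X_i(L)=Y_i(L)-L$ is the unique base supported by its own vector of
marginal costs $\mu_{i,e}(L)=a_{i,e}Y_i(L)_e+b_{i,e}$.  The decomposition
algorithm~\cite{Fujishige80,Groenevelt} computes it with $O(m)$ submodular
minimizations, in strongly polynomial time.  We have $\Phi(L)=L$ if and only
if $L=\sum_iX_i(L)$.  Hence the equilibria are exactly the profiles
$(X_i(L))_{i\in N}$ at the fixed points $L$ of $\Phi$.

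\begin{lemma}[Contraction]\label{lem:contraction}
Each $Y_i$ is nonexpansive in the $\ell_1$-norm.  Consequently $\Phi$ is an
$\ell_1$-contraction with factor $n/(n+1)$.
\end{lemma}

\begin{proof}
Put $y=Y_i(L)$ and $y'=Y_i(L')$.  The set $S=\{e:y_e>y'_e\}$ equals
$\{e:\mu_{i,e}(L)>\mu_{i,e}(L')\}$.  Lemma~\ref{lem:comparison} gives
$(y-L)(S)\le(y'-L')(S)$, and so
$\|(y-y')_+\|_1\le\|(L-L')_+\|_1$.  Add the symmetric inequality.
\end{proof}

Let $L^*$ be the fixed point.  Put $x_i^*=X_i(L^*)$, $y_i^*=Y_i(L^*)$, and
$\mu^*_{i,e}=\mu_{i,e}(L^*)$.

\subsection{Newton steps and their errors}

Fix $L$ and $i$.  Partition $E$ into the \emph{levels} $K_1,\dots,K_s$ on which
$\mu_{i,e}(L)$ is constant, in increasing order of this value.  The prefixes
$S_t=K_1\cup\dots\cup K_t$, with $S_0=\varnothing$, are tight at $X_i(L)$.
For $L'\in\R^E$, let $A_i^L(L')$ be the vector $y$ such that, for every $t$,
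\[
 a_{i,e}y_e+b_{i,e}\text{ is constant on }K_t,\qquad
 y(K_t)=L'(K_t)+\rho_i(S_t)-\rho_i(S_{t-1}).
\]
The map $A_i^L$ is affine, and $A_i^L(L)=Y_i(L)$.  Its linear part distributes
$L'(K_t)$ over $K_t$ in proportion to $1/a_{i,e}$, so it is
$\ell_1$-nonexpansive.  Therefore $\Phi^L=\frac1{n+1}\sum_iA_i^L$ is an affine
contraction with factor $n/(n+1)$.  Its fixed point $\nu(L)$ is the
\emph{Newton point}.  It is found by solving $m$ linear equations.

For the analysis only, define for $i\in N$ and $e\ne f$
\[
 \sigma_i(e,f)=\min\{\rho_i(S)-x_i^*(S):e\in S,\ f\notin S\},\qquad
 \tau_i(e,f)=\frac{|\mu^*_{i,e}-\mu^*_{i,f}|}{a_{i,e}+a_{i,f}}.
\]
Let $\theta(L)$ be the maximum, over all players $i$, of the numbers
$\sigma_i(e,f)$ with $e$ in an earlier level than $f$ and the numbers
$\tau_i(e,f)$ with $e,f$ in the same level.  As $L$ varies, $\theta(L)$ takes
fewer than $2nm^2$ values.

\begin{lemma}[Error of a Newton step]\label{lem:newton}
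For every $L\in\R^E$,
\[
 \theta(L)\le\|L-L^*\|_1,\qquad\|\nu(L)-L^*\|_1\le nm^3\,\theta(L).
\]
\end{lemma}

\begin{proof}
Put $\Delta=\|L-L^*\|_1$.  Lemma~\ref{lem:contraction} gives
$\|Y_i(L)-y_i^*\|_1\le\Delta$, and hence $\|X_i(L)-x_i^*\|_1\le2\Delta$.  Since
both vectors are bases, their values on any set differ by at most $\Delta$.
If $e$ is in an earlier level than $f$, some prefix contains $e$ and not $f$.
It is tight at $X_i(L)$, so $\sigma_i(e,f)\le\Delta$.  Also,
$|\mu_{i,e}(L)-\mu^*_{i,e}|\le a_{i,e}\Delta$ for all $e$, so
$\tau_i(e,f)\le\Delta$ within a level.  This proves the first inequality.

For the second, fix $i$ and write $\theta=\theta(L)$.  The slack
$\psi(S)=\rho_i(S)-x_i^*(S)$ is nonnegative and submodular, and thus
subadditive under both unions and intersections.  We use the uncrossing
estimate of~\cite{Harks26}.  For $0<t<s$, $e\in S_t$, and $f\notin S_t$, let
$S_{e,f}$ attain $\sigma_i(e,f)\le\theta$.  Then
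$S_t=\bigcup_{e\in S_t}\bigcap_{f\notin S_t}S_{e,f}$, so
$\psi(S_t)\le m^2\theta/4$.  As $\psi(S_0)=\psi(S_s)=0$, the vector
$y=A_i^L(L^*)$ satisfies
\[
 |y(K_t)-y_i^*(K_t)|=|\psi(S_t)-\psi(S_{t-1})|\le m^2\theta/4
 \qquad(1\le t\le s).
\]
The intervals $[\mu^*_{i,e}-a_{i,e}\theta,\ \mu^*_{i,e}+a_{i,e}\theta]$ with
$e\in K_t$ intersect pairwise, so they have a common point $\beta_t$.  Put
$\hat y_e=(\beta_t-b_{i,e})/a_{i,e}$ for $e\in K_t$.  Then
$|\hat y_e-y^*_{i,e}|\le\theta$, and $y-\hat y$ has constant sign on $K_t$.  It
follows that
\[
 \sum_{e\in K_t}|y_e-y^*_{i,e}|
 \le|y(K_t)-\hat y(K_t)|+|K_t|\theta\le m^2\theta/4+2|K_t|\theta.
\]
Summing over $t$ gives
$\|A_i^L(L^*)-y_i^*\|_1\le(m^3/4+2m)\theta\le m^3\theta$.  Since $\Phi^L$
contracts by $n/(n+1)$,
\[
 \|\nu(L)-L^*\|_1\le(n+1)\|\Phi^L(L^*)-L^*\|_1
 \le\sum_i\|A_i^L(L^*)-y_i^*\|_1\le nm^3\theta.\qedhere
\]
\end{proof}

\subsection{The strongly polynomial algorithm}

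Put $q=(n+1)\ceil{\log_2(2nm^3)}$, so that $(n/(n+1))^q\le1/(2nm^3)$.

\begin{center}
\fbox{\begin{minipage}{0.93\linewidth}
\textbf{Algorithm 2} \textsc{Newton-Contraction}$(\rho,a,b)$.
\begin{enumerate}[itemsep=2pt,topsep=4pt]
\item Set $L=0$.
\item Compute $L'=\nu(L)$.  If $\Phi(L')=L'$, return $(X_i(L'))_{i\in N}$.
\item Apply $\Phi$ to $L'$ exactly $q$ times, call the result $L$, and go to
      Step~2.
\end{enumerate}
\end{minipage}}
\end{center}

\begin{theorem}[Affine latencies]\label{thm:strong}
For real polymatroid ranks and player-specific affine latencies with positive
slopes, \textsc{Newton-Contraction} computes the continuous equilibrium.  It
uses $O(n^3m^3\log(nm))$ submodular minimizations on at most $m$ elements, and
a number of further arithmetic operations and comparisons polynomial in $n$
and $m$.  On rational input, all numbers have polynomial encoding length.
\end{theorem}

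\begin{proof}
Let $L$ and $L^+$ be the points at the start of two consecutive rounds.  By
Lemmas~\ref{lem:contraction} and~\ref{lem:newton},
\[
 \theta(L^+)\le\|L^+-L^*\|_1\le\frac{\|\nu(L)-L^*\|_1}{2nm^3}
 \le\frac{\theta(L)}2.
\]
If $\theta(L)=0$, then $\nu(L)=L^*$ and the algorithm stops.  Otherwise
$\theta$ decreases strictly.  There are thus at most $2nm^2$ rounds.  Each
evaluates $\Phi$ at most $q+2$ times, and one evaluation takes $O(nm)$
submodular minimizations.

The coefficients of $\Phi^L$ depend on $L$ only through the ordered partitions
into levels.  Their encoding length is bounded by a polynomial in the input
length, uniformly in $L$, and the same holds for $\nu(L)$.  Since
$\Phi(L)=\Phi^L(L)$, every point of a round arises from a Newton point by at
most $q$ such affine maps.  Each map adds a polynomial number of bits, which
proves the last claim.
\end{proof}

For integral equilibria we freeze most of the load, as
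in~\cite{HT22,Harks26}.  A single freezing step suffices.

\begin{corollary}[Integral equilibria]\label{cor:strong-integral}
For integral ranks and affine latencies with positive slopes, a $1$-integral
equilibrium can be computed in strongly polynomial time with $nm$ additional
floor operations.
\end{corollary}

\begin{proof}
Compute $x^*$ and put $w_{i,e}=\max\{0,\floor{x^*_{i,e}}-12nm-1\}$.  Restrict
player $i$ to the bases $z\ge w_i$.  These form the set $w_i+B(\rho_i')$ for
the integral polymatroid rank
$\rho_i'(S)=\min_{S'\supseteq S}(\rho_i(S')-w_i(S'))$; see~\cite{Fujishige}.
A value of $\rho'_i$ takes one submodular minimization.  In terms of $z-w_i$,
the restricted game has the regular packet costs
$g_{i,e}(\alpha+w_{i,e},\lambda+\sum_jw_{j,e})$ and total demand $O(n^2m^2)$.
Theorem~\ref{thm:main} yields an integral equilibrium $x$ of it in strongly
polynomial time.

The restricted game is a polymatroid game with ranks $\rho_i'+w_i$, and $x^*$
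is a continuous equilibrium of it.  Theorem~\ref{thm:proximity} gives
$|x_{i,e}-x^*_{i,e}|\le12nm$.  Hence $x_{i,e}\ge w_{i,e}+1$ whenever
$w_{i,e}>0$.  Every feasible one-packet move at $x$ is therefore allowed in the
restricted game, and $x$ satisfies \eqref{eq:nash} in the full game.
\end{proof}

\section{Open Problems}
\label{sec:open}

\subsection{Running times}

\textsc{Refine} solves $O(nm\log H)$ stable allocation problems, each with
$O(n^3m^3\log^2H)$ elements, so its polynomial has high degree.  \emph{Can the
solution for one grid be updated cheaply for the next?}  For piecewise affine
latencies, Corollary~\ref{cor:piecewise} is only weakly polynomial, and we do
not know whether Theorem~\ref{thm:strong} extends to them.

\subsection{Weighted games and nonseparable costs}

Harks~\cite{Harks26} asks about player-dependent packet sizes and about
$\mathrm M$-convex objectives.  Our results settle neither question.  The
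rounding in Theorem~\ref{thm:main} needs a common packet size, and
Lemma~\ref{lem:refine} needs each marginal cost to depend on only a few
coordinates.  \emph{Does Theorem~\ref{thm:main} remain true if every player
also has a private $\mathrm M$-convex cost, given by a value oracle?}

\begin{thebibliography}{99}
\small

\bibitem{BL} U.~Bhaskar and P.~R. Lolakapuri.
Equilibrium computation in atomic splittable routing games with convex cost
functions. arXiv:1804.10044, 2018.

\bibitem{BPS} O.~Brun, B.~Prabhu, and T.~Seregina.
On the convergence of the best-response algorithm in routing games.
In \emph{Proc. ValueTools}, 2013.

\bibitem{CCS} R.~Cominetti, J.~R. Correa, and N.~E. Stier-Moses.
The impact of oligopolistic competition in networks.
\emph{Oper. Res.}, 57(6), 2009.

\bibitem{CLM} B.~Cui, H.~Li, and X.~Miao.
Extending Tardos's theorem to separable convex quadratic programming.
arXiv:2610.07465, 2026.

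\bibitem{FK} C.~Fan and J.~Kim.
A polynomial-time algorithm for ARRIVAL. arXiv:2611.33785, 2026.

\bibitem{Frank} A.~Frank.
Generalized polymatroids. In \emph{Finite and Infinite Sets}.
North-Holland, 1984.

\bibitem{Fujishige80} S.~Fujishige.
Lexicographically optimal base of a polymatroid with respect to a weight
vector. \emph{Math. Oper. Res.}, 5(2), 1980.

\bibitem{Fujishige} S.~Fujishige.
\emph{Submodular Functions and Optimization}. Elsevier, 2nd edition, 2005.

\bibitem{Groenevelt} H.~Groenevelt.
Two algorithms for maximizing a separable concave function over a polymatroid
feasible region. \emph{European J. Oper. Res.}, 54(2), 1991.

\bibitem{GLS} M.~Gr\"otschel, L.~Lov\'asz, and A.~Schrijver.
\emph{Geometric Algorithms and Combinatorial Optimization}. Springer, 1988.

\bibitem{HMZ} T.~D. Hansen, P.~B. Miltersen, and U.~Zwick.
Strategy iteration is strongly polynomial for 2-player turn-based stochastic
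games with a constant discount factor. \emph{J. ACM}, 60(1), 2013.

\bibitem{Harks26} T.~Harks.
Uniqueness, proximity, and scaling in atomic splittable polymatroid congestion
games. arXiv:2611.25757, 2026.

\bibitem{HKP} T.~Harks, M.~Klimm, and B.~Peis.
Sensitivity analysis for convex separable optimization over integral
polymatroids. \emph{SIAM J. Optim.}, 28(3), 2018.

\bibitem{HT18} T.~Harks and V.~Timmermans.
Computing equilibria in atomic splittable polymatroid congestion games with
convex costs. arXiv:1808.04712, 2018.

\bibitem{HT22} T.~Harks and V.~Timmermans.
Equilibrium computation in resource allocation games.
\emph{Math. Program.}, 194, 2022. arXiv:1612.00190.

\bibitem{Hochbaum} D.~S. Hochbaum.
Lower and upper bounds for the allocation problem and other nonlinear
optimization problems. \emph{Math. Oper. Res.}, 19(2), 1994.

\bibitem{IFF} S.~Iwata, L.~Fleischer, and S.~Fujishige.
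A combinatorial strongly polynomial algorithm for minimizing submodular
functions. \emph{J. ACM}, 48(4), 2001.

\bibitem{IY} S.~Iwata and Y.~Yokoi.
Finding a stable allocation in polymatroid intersection.
\emph{Math. Oper. Res.}, 45(1), 2020.

\bibitem{KC} A.~S. Kelso and V.~P. Crawford.
Job matching, coalition formation, and gross substitutes.
\emph{Econometrica}, 50(6), 1982.

\bibitem{KW} M.~Klimm and P.~Warode.
Complexity and parametric computation of equilibria in atomic splittable
congestion games via weighted block Laplacians. arXiv:1811.08354.

\bibitem{Mertzios} G.~B. Mertzios.
Fast convergence of routing games with splittable flows.
In \emph{Proc. TMFCS}, 2009.

\bibitem{ORS} A.~Orda, R.~Rom, and N.~Shimkin.
Competitive routing in multiuser communication networks.
\emph{IEEE/ACM Trans. Netw.}, 1(5), 1993.

\bibitem{Vegh} L.~A. V\'egh.
A strongly polynomial algorithm for a class of minimum-cost flow problems with
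separable convex objectives. \emph{SIAM J. Comput.}, 45(5), 2016.

\bibitem{Ye} Y.~Ye.
The simplex and policy-iteration methods are strongly polynomial for the
Markov decision problem with a fixed discount rate.
\emph{Math. Oper. Res.}, 36(4), 2011.

\end{thebibliography}

\end{document}
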